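\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\diam}{diam}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem*{Thm}{Theorem}
\newtheorem*{CS}{Cardy's formula}

\title{Critical percolation in annuli from Cardy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain Dub\'edat's PDE characterization of annulus crossing
probabilities directly from Cardy's formula for simply connected domains,
by a maximum principle. Neither SLE nor stochastic calculus is used.
\end{abstract}

\section{Introduction}

Color each cell of a honeycomb lattice blue or yellow by tossing a fair
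coin. This is critical site percolation on the triangular lattice. As the
mesh goes to zero, the probability that a cluster connects given parts of
the boundary of a domain tends to a conformally invariant limit. How this
limit is found depends on the topology of the domain.

\begin{itemize}
\item Simply connected domains\\
The crossing probability of a conformal rectangle was predicted by Cardy
\cite{Ca92} and established by Smirnov \cite{Sm01}; Khristoforov and
Smirnov \cite{KS} give a short proof. With considerable further work, it
implies that the exploration path converges to Schramm's $\SLE_6$
\cite{Sc,Sm01,CN}.
\item Annuli\\
Let the annulus have modulus $p$, and mark an arc of conformal length $\nu$
on its outer boundary. Dub\'edat \cite{Du} characterized the probability of
crossings of both colors, and the law of the number of clusters surrounding
the hole, by boundary value problems for the equation
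\begin{equation}\label{PDE}
\LL u:=3u_{\nu\nu}+H_p(\nu)\,u_\nu-u_p=0,\qquad
H_p(\nu)=\frac1\pi\frac{\theta'}{\theta}
\Big(\frac{\nu}{2\pi},\frac{ip}{\pi}\Big),
\end{equation}
where $\theta$ is Jacobi's odd theta function. The underlying locality of
$\SLE_6$ was also proved by Zhan \cite{Zh}; see \cite{BF} for higher
connectivity. Closed formulas for annulus crossings, predicted by Cardy
(see \cite{Ca02}), were proved by Sun, Xu and Zhuang \cite{SXZ} through
Liouville quantum gravity. Recently Miller and Werner \cite{MW} presented an
explicit solution of \eqref{PDE} for the crossing of one color, taking the
equation from the $\SLE_6$ argument of \cite{Du}.
\end{itemize}

The derivations of \eqref{PDE} that we know of follow one route. They start
from the convergence to $\SLE_6$, transport the process to the annulus with
Loewner's equation and It\^o's formula, and obtain a diffusion for $\nu$.
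Circuits are then read from the boundary visits of a reflected version of
this diffusion.

We prove the characterization without any of these steps. We stay on the
lattice and explore once, up to a small distance $\eps$ from an end of the
arc. The explored set changes $(p,\nu)$ through only two numbers: its
capacity $2t$ and the position $W$ of its tip. Cardy's formula, applied to
the annulus \emph{with its hole filled in}, gives $\E W\approx0$ and
$\E W^2\approx6\,\E t$. Hence the upper and lower limits of a crossing
probability are a subsolution and a supersolution of \eqref{PDE}, and the
maximum principle makes them equal. The existence of the limit, its
conformal invariance and its smoothness are thus obtained together with the
equation. Besides Cardy's formula, we use two classical percolation
estimates, both only for circuits: the BK inequality and the half-plane
three-arm bound.

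Several ideas are borrowed. Events preserved by the exploration, and the
alternating sum for circuits, come from \cite{Du}. Extracting two moments of
$W$ from an observable is due to Lawler, Schramm and Werner \cite{LSW04},
and the computation with Cardy's formula is in \cite{Sm06}. Lemma~\ref{var}
is a variation of Schiffer's type. Comparing upper and lower limits is the
method of Barles, Perthame and Souganidis for approximation schemes (see
\cite{BS}). The Neumann condition goes back to \cite{LSW02}, and its link
with three arms is pointed out in \cite{MW}.

One statement of \cite{Du} needs a correction. The last boundary value
problem there, for the probability of having no circuit, prescribes the
value $0$ on the line $\nu=\pi$. We show that this problem has no bounded
solution, and we prove the statement with the right boundary value.

Section 2 computes the effect of a small hull on $(p,\nu)$. Section 3
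derives the equation from one exploration step. Section 4 states and proves
the characterization.

\section{Annuli}

Let $C_p=\{0<\Im\zeta<p\}/2\pi\Z$. The map $\zeta\mapsto e^{i\zeta}$
identifies this cylinder with $\{e^{-p}<|z|<1\}$; the variable $a$ of
\cite{Du} is $-p$. A \emph{marked annulus} is a domain
$U=\Omega\setminus\Delta$, with $\Omega$ a Jordan domain and
$\Delta\subset\Omega$ a closed Jordan region, together with a
counterclockwise arc $(x,y)$ of $\partial\Omega$. There is a unique
conformal map $\phi$ from $U$ onto some $C_p$ that sends $\partial\Omega$ to
the real line and $x$ to $0$. We call $\nu=\phi(y)$ the length of the arc,
and $(p,\nu)$ the parameters of $U$.

By the product formula for $\theta$,
\[
H_p(\zeta)=\lim_{N\to\infty}\sum_{|n|\le N}\cot\Big(\frac\zeta2+inp\Big)
=\sum_{n\in\Z}\frac{\sin\zeta}{\cosh 2np-\cos\zeta}.
\]
This function is odd, $2\pi$-periodic and real on $\R$. Its only poles in
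$|\Im\zeta|\le p$ are the points of $2\pi\Z$, and
\begin{equation}\label{H1}
H_p(\zeta)=2/\zeta+O(\zeta)\ \text{ near }0,\qquad
\Im H_p=-1\ \text{ on }\Im\zeta=p,
\end{equation}
because on that line the cotangents of indices $n$ and $-n-1$ are conjugate.
For $0<\nu<\pi$ the second series has positive terms, and so does its
Poisson transform
$\frac\pi p\sum_{j\in\Z}\sinh(\pi j(\pi-\nu)/p)/\sinh(\pi^2j/p)$.
Keeping the terms of index $0$ gives
\begin{equation}\label{H2}
H_p(\nu)\ge\cot\frac\nu2,\qquad H_p(\nu)\ge\frac{\pi-\nu}{p}
\qquad(0<\nu\le\pi).
\end{equation}
On $[\pi,2\pi)$ the inequalities are reversed.

Now identify the filled domain $\Omega$ conformally with the half-plane
$\HH$, with $x=0$. Then $\phi$ extends across $\R$ by reflection. The
identification has two free parameters, and we use them to arrange that
\begin{equation}\label{chart}
\phi(z)=z+O(z^3).
\end{equation}
We call $z$ the \emph{half-plane coordinate}. The inverse of $\phi$ is
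univalent in $|\zeta|<\min(p,\pi)$. By Koebe's theorem, the estimate
\eqref{chart} is therefore uniform, and $\Delta$ and $y$ stay away from $0$,
when $(p,\nu)$ ranges over a compact subset of $(0,\infty)\times(0,2\pi)$.
All constants in the rest of this section depend only on that compact set.

Let $\eps$ be small, and remove from $\HH$ a set $K\subset\{|z|\le\eps\}$
such that $\Omega'=\HH\setminus K$ is again a Jordan domain. Let
$g(z)=z+2t/z+\cdots$ map $\Omega'$ onto $\HH$. The standard estimates on
half-plane capacity (\cite[\S3.4]{La}, \cite{LLN}) are
\begin{equation}\label{hull}
\begin{gathered}
c\,(\sup\nolimits_K\Im z)^2\le t\le\eps^2/2,\qquad |g(z)-z|\le3\eps,\\
g(z)=z+2t/z+O(\eps^3/|z|^2)\quad\text{for }|z|\ge2\eps .
\end{gathered}
\end{equation}
Take $x'\in\partial\Omega'$ with $|x'|\le\eps$, and put $W=g(x')$, so that
$|W|\le4\eps$.

\begin{Lem}\label{var}
The annulus $U'=\Omega'\setminus\Delta$ with the arc $(x',y)$ has parameters
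\[
p'=p-t+O(\eps^3),\qquad \nu'=\nu+tH_p(\nu)-W+O(\eps^3|\log\eps|).
\]
\end{Lem}

\begin{proof}
Let $\tilde\phi:U'\to C_{p'}$ be the map with $\tilde\phi(x')=0$. We compare
it with
\[
\Phi(z)=\phi(z)+tH_p(\phi(z))+\big(g(z)-z-2t/z\big).
\]
By \eqref{H1} and \eqref{chart} the poles at $0$ cancel, and
\begin{equation}\label{near}
\Phi(z)=g(z)+O(\eps^3)\qquad\text{for }|z|\le23\eps .
\end{equation}
So $\Im\Phi=O(\eps^3)$ on $\partial\Omega'$, and it vanishes there outside
$\{|z|\le\eps\}$. On $\partial\Delta$ we have $\Im\Phi=p-t+O(\eps^3)$. Both
$\tilde\phi$ and $\Phi$ increase by $2\pi$ around $\Delta$, so
$E=\tilde\phi-\Phi$ is single-valued. Seen on $C_{p'}$, it has the same mean
on the two boundary circles. Taking imaginary parts gives
$p'=p-t+O(\eps^3)$, and then $\Im E=O(\eps^3)$ throughout $U'$ by the
maximum principle.

For $\nu'$ we use twice the fact that a holomorphic function with
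$|\Im f|\le M$ in a disk of radius $r$ has derivative $O(M/r)$ at the
center. First, $E\circ\phi^{-1}$ extends by reflection to a disk of radius
$c\xi$ around each $\xi\in[\phi(5\eps),\nu]$. Its derivative at $\xi$ is
$O(\eps^3/\xi)$, whence
\[
E(y)=E(5\eps)+O(\eps^3|\log\eps|).
\]
Second, $e(w)=\tilde\phi(g^{-1}(w))-w$ extends by reflection to
$|w|<20\eps$, where $\Im e=O(\eps^3)$ by \eqref{near}. So $e'=O(\eps^2)$ for
$|w|\le10\eps$, and
\[
E(5\eps)=e(g(5\eps))+O(\eps^3)=e(W)+O(\eps^3)=-W+O(\eps^3).
\]
Finally $E(y)=\nu'-\nu-tH_p(\nu)+O(\eps^3)$ by the definition of $\Phi$.
\end{proof}

\section{Exploration in an annulus}

A \emph{lattice annulus} is a marked annulus in which $\Omega$ and $\Delta$
are made of hexagons, and each of $x,y$ belongs to only one hexagon of
$\Omega$ (midpoints of edges will do). The arc $(x,y)$ is yellow and the
rest of $\partial\Omega$ is blue. We also allow an empty yellow arc, with
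$\nu=0$.

Fix $P>0$ and $R\ge2e^P$, both arbitrarily large, and consider only lattice
annuli with $\Omega\subset\{|z|<R\}$ and $\diam\Delta\ge1/R$. We write
$U_k\to(p,\nu)$, where $0<p<P$ and $0\le\nu\le2\pi$, if the mesh of $U_k$
tends to $0$ and its parameters tend to $(p,\nu)$. Lattice approximations of
a round annulus are an example, but no regularity of the boundary is
assumed.

In this situation the maps $\phi_k^{-1}$ are uniformly bounded, and they
send horizontal circles to curves of diameter at least $1/R$. Their
subsequential limits are therefore conformal, and the preimage of a fixed
disk in the cylinder contains a disk of radius bounded below. Also,
\emph{the images of the hexagons under $\phi_k$ are uniformly small}. Indeed,
fix two disjoint closed disks in the cylinder. The extremal distance from a
hexagon to the farther of their preimages tends to infinity, and extremal
distance is conformally invariant.

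Our main input is the following theorem of Smirnov. It is
\cite[Theorem 1]{KS}, which is stated for Carath\'eodory convergent
sequences; the form below follows by extracting subsequences.

\begin{CS}
Let $\Omega_k$ be uniformly bounded Jordan domains made of hexagons, with
mesh tending to $0$ and with boundary divided into four arcs. Assume that
some point of $\Omega_k$, at distance bounded below from the boundary, sees
each arc with harmonic measure bounded below. If a conformal map onto $\HH$
sends two of the arcs to $(0,s_k)$ and $(-\infty,s_k-1)$, with $0<s_k<1$,
then a yellow path joins them with probability $\CC(s_k)+o(1)$, where
\[
\CC(s)=B(\tfrac13,\tfrac13)^{-1}\int_0^s(u(1-u))^{-2/3}\,du .
\]
\end{CS}

The formula applies to a rectangle or half-annulus $Q$ drawn in the
cylinder. To see this, take the hexagons of $U_k$ whose images meet the
interior of $Q$, and fill any holes in their union. The image of the
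resulting domain contains the interior of $Q$, and each of its boundary
points is joined to $Q$ within it by a path of vanishing diameter. So it
converges to $Q$ together with its four sides. Sides of $Q$ on the boundary
of the cylinder correspond to arcs of $\partial U_k$.

A \emph{crossing} of $U$ is a path that starts at a point of one of the two
arcs, runs through adjacent hexagons of $U$, and ends at a hexagon touching
$\Delta$. Its starting point has the color of the arc.

\begin{Lem}\label{bdry}
Let $U_k\to(p,\nu)$. The following statements hold, as do their counterparts
with the colors exchanged and $\nu$ replaced by $2\pi-\nu$.
\begin{enumerate}
\item[(a)] If $\nu=0$, then with probability tending to $1$ a blue path with
both ends on the blue arc separates the yellow arc from $\Delta$.
\item[(b)] If $\nu>0$, the lower limit of the probability of an entirely
yellow crossing is at least $\gamma(p/\nu)$, where $\gamma$ is a positive
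function with $\gamma(0+)=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (a), apply Cardy's formula to the half-annulus $r<|\zeta|<r_0$, and let
$r\to0$. For (b), apply it to the rectangle of full height above the middle
half of the yellow arc.
\end{proof}

One step of the \emph{exploration} goes as follows. Reveal the hexagon $h$
containing $x$. Let $\Omega'$ be the component of $\Omega\setminus h$ that
contains $\Delta$, and give the color of $h$ to the new part of the
boundary. We only use steps in which $h$ does not touch $\Delta$ and $y$ is
not cut off. The result is then a lattice annulus $U'$, marked by $y$ and a
new point $x'$, whose hexagons are still unrevealed. Successive steps follow
the interface that starts at $x$.

A function $f$ from lattice annuli to $[0,1]$ is \emph{chordal} if
$f(U)=\E f(U')$ for every such step. Its upper and lower limits are
\[
f^*(p,\nu)=\sup_{U_k\to(p,\nu)}\limsup_k f(U_k),\qquad
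f_*(p,\nu)=\inf_{U_k\to(p,\nu)}\liminf_k f(U_k).
\]
By a diagonal argument, both are attained along some sequence, and $f^*$ and
$-f_*$ are upper semicontinuous on $(0,P)\times[0,2\pi]$.

We recall the classical theory of $\LL$ in a closed rectangle
$T=[p_1,p_2]\times[\nu_1,\nu_2]$ inside $(0,P)\times(0,2\pi)$
\cite[Chapters 2--3]{Fr}. Continuous data on the three sides other than
$p=p_2$ extend uniquely to a continuous function $v$ on $T$, smooth inside,
with $\LL v=0$. By the maximum principle, $v(X)=\int v\,d\omega^T_X$ for a
probability measure $\omega^T_X$ on these three sides. Call an upper
semicontinuous function $w$ a \emph{subsolution} if
$w(X)\le\int w\,d\omega_X^T$ for every $T$ and every interior point $X$ of
$T$. Sums of subsolutions are subsolutions, and so are smooth functions with
$\LL w\ge0$.

\begin{Prop}\label{sub}
If $f$ is chordal, then $f^*$ and $-f_*$ are subsolutions.
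\end{Prop}

\begin{proof}
Let $U_k\to X=(p,\nu)$, with $0<\nu<2\pi$, and let $\eps$ be small. Explore
$U_k$ until a revealed hexagon leaves $\{|z|<\eps/2\}$ in the half-plane
coordinate, and call the result $U_k'$. For large $k$ the removed set $K$
lies in $\{|z|\le\eps\}$, so it defines random numbers $t$ and $W$ as in
Section 2. Below, $o(1)$ refers to $k\to\infty$ with $\eps$ fixed, and
constants depend on neither $k$ nor $\eps$.

\emph{The moments.} Color the hexagons of $\Delta$ at random as well. For
$s\in\{\frac12,\frac13\}$, consider the event that a yellow path in the
filled domain joins the arcs $(x,s)$ and $(-\infty,s-1)$. A step of the
exploration preserves this event, with $x'$ in place of $x$, since a yellow
hexagon is added to the first arc and a blue one cannot be used. Apply
Cardy's formula before and after the exploration, from the point $z=ir$ with
$r$ small and fixed. Its error is uniform over the outcomes, as one may
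choose the worst outcome for each $k$. This gives
$\CC(s)=\E\,\CC(s')+o(1)$, where by \eqref{hull}
\[
s'=\frac{g(s)-W}{g(s)-g(s-1)}=s-W+2\lambda t+O(\eps^3),\qquad
\lambda=\frac1s-\frac1{1-s}.
\]
Since $\CC''(s)=-\frac23\lambda\,\CC'(s)$, Taylor's formula yields
$\E W=\lambda\,\E(2t-W^2/3)+O(\eps^3)+o(1)$. Our two values of $s$ give
$\lambda=0$ and $\lambda=3/2$. Hence, for large $k$,
\begin{equation}\label{mom}
\E W=O(\eps^3),\qquad \E W^2=6\,\E t+O(\eps^3).
\end{equation}

Moreover $\E t\ge c\eps^2$. Indeed, with probability bounded below, a yellow
path crosses the rectangle $[\eps/8,\eps/4]\times[0,\eps/4]$ of the cylinder
from bottom to top, and a blue path does the same in its mirror image. The
interface must pass between the two paths. So $K$ reaches height $\eps/5$,
and \eqref{hull} applies.

\emph{Test functions.} Let $v$ be smooth near $X$, with $f^*\le v$ near $X$
and $f^*(X)=v(X)$. We claim that $\LL v(X)\ge0$. Choose $U_k$ with
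$f(U_k)\to f^*(X)$, and let $X_k$, $X_k'$ be the parameters of $U_k$,
$U_k'$. Each $X_k'$ is within $O(\eps)$ of $X$. So compactness and the
definition of $f^*$ give $f(U_k')\le v(X_k')+o(1)$, uniformly over the
outcomes. As $f(U_k)=\E f(U_k')$, Lemma~\ref{var} and \eqref{mom} give
\begin{align*}
o(1)\le\E\big[v(X_k')-v(X_k)\big]
&=\E\big[-tv_p+(tH_p-W)v_\nu+\tfrac12W^2v_{\nu\nu}\big]
+O(\eps^3|\log\eps|)\\
&=(\E t)\,\LL v(X_k)+O(\eps^3|\log\eps|).
\end{align*}
Divide by $\E t$, let $k\to\infty$ and then $\eps\to0$. The claim follows.

\emph{Conclusion.} Let $v$ solve $\LL v=0$ in a rectangle $T$, with
continuous data that dominate $f^*$. If $f^*>v$ at an interior point, then
for small $\eta>0$ the function $f^*-v-\eta/(p_2-p)$ has an interior
maximum. This contradicts the claim, because $\LL(v+\eta/(p_2-p))<0$.
Letting the data decrease to $f^*$ shows that $f^*$ is a subsolution. For
$-f_*$, apply this to $1-f$.
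\end{proof}

\section{Crossings and circuits}

The \emph{cost} of a crossing is its number of color changes, plus one if it
starts on the yellow arc. Let $D$ be the least cost of a crossing. Let $A$
be the event that there is an entirely blue crossing and an entirely yellow
one.

A step of the exploration changes neither $A$ nor $D$. Indeed, a crossing of
$U$ contains a crossing of $U'$, namely its part after the last entrance
into $\Omega'$, and the cost of this part is no greater. Conversely, a
crossing of $U'$ that starts on $\partial h$ extends through $h$ to the arc
of the same color, with no new color change. Thus $\P(A)$ and $\P(D\ge n)$
are chordal.

The variable $D$ counts circuits. Say that a cluster of hexagons of $U$
\emph{wraps} if it contains a circuit around $\Delta$. Let $N$ be the event
that no cluster wraps. Let $B_n$ (resp.\ $Y_n$) be the event that exactly
$n\ge1$ clusters wrap and that the outermost is blue (resp.\ yellow). By
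planar duality, wrapping clusters are nested and alternate in color,
consecutive ones touch, and the extreme ones touch $\partial\Omega$ and
$\Delta$. On $N$, paths of both colors join $\partial\Omega$ to $\Delta$.
So, when the yellow arc is empty,
\begin{equation}\label{count}
\{D=0\}=N\cup B_1,\qquad\{D=n\}=Y_n\cup B_{n+1}\quad(n\ge1).
\end{equation}

For $\ell\in\{\pi,2\pi\}$, a \emph{solution on $[0,\ell]$} is a bounded
continuous function on $(0,\infty)\times[0,\ell]$ that is smooth inside and
satisfies \eqref{PDE}. Its value at a point $(0,\nu)$ means its limit at
that point.

\begin{Thm}
If $U_k\to(p,\nu)$, the probabilities of $A$, $\{D\ge n\}$, $N$, $B_n$ and
$Y_n$ converge. The limits depend only on $(p,\nu)$ and are characterized as
follows.
\begin{enumerate}
\item The limit $F$ of $\P(A)$ is the unique solution on $[0,2\pi]$ with
\[
F(p,0)=F(p,2\pi)=0,\qquad F(0,\nu)=1\quad(0<\nu<2\pi).
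\]
\item Let $u_n$ be the limit of $\P(D\ge n)$, and put $c_n(p)=u_n(p,0)$, so
that $c_0=1$. For $n\ge1$, $u_n$ is the unique solution on $[0,2\pi]$ with
\[
\partial_\nu u_n(p,0)=0,\qquad u_n(p,2\pi)=c_{n-1}(p),\qquad
u_n(0,\nu)=0\quad(0\le\nu<2\pi).
\]
With the convention $B_0=Y_0=N$, we have for $n\ge0$
\begin{equation}\label{law}
\lim\P(B_n)=\lim\P(Y_n)=c_n+2\sum_{j\ge1}(-1)^jc_{n+j}.
\end{equation}
\item The limit of $\P(N)$ is $G(p,0)$, where $G$ is the unique solution on
$[0,\pi]$ with
\[
\partial_\nu G(p,0)=0,\qquad G(p,\pi)=F(p,\pi),\qquad
G(0,\nu)=1\quad(0\le\nu\le\pi).
\]
\end{enumerate}
\end{Thm}

Part 1 is the Dirichlet problem of \cite{Du}. Part 2 is the formula
$c_n=K^{\star n}\mathbf 1$ of that paper, where the kernel $K$ sends the
Dirichlet datum of the mixed problem to the trace of its solution on the
Neumann side. (The two sides are exchanged there by the symmetry
$\nu\leftrightarrow2\pi-\nu$ of $\LL$.) Part 3 is the corrected form of its
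last statement.

Both convergence and uniqueness come from one maximum principle.

\begin{Lem}\label{max}
Let $\ell\in\{\pi,2\pi\}$. Let $w$ be bounded and upper semicontinuous on
$(0,P)\times[0,\ell]$, and a subsolution inside. Assume that
\begin{enumerate}
\item[(i)] $\limsup w\le0$ at the point $(0,\pi)$;
\item[(ii)] $w(p,\ell)\le0$ for all $p$;
\item[(iii)] for each $p$, either $w(p,0)\le0$, or
$w(p,\nu)\ge w(p,0)-O(\nu)$ as $\nu\to0$.
\end{enumerate}
Then $w\le0$.
\end{Lem}

\begin{proof}
Put $\sigma=\sin^{1/3}(\nu/2)$, which satisfies
$3\sigma''+\cot(\nu/2)\sigma'=-\sigma/4$, and
\[
b=\Big(\frac{(\pi-\nu)^2}{\sqrt p}+12\sqrt p\Big)+(1-\sigma)
+\frac{P^2}{P-p}\ \ge0 .
\]
By \eqref{H2}, the images of the three terms under $\LL$ are at most $0$,
$1/4$ and $-1$. So $w-\eta b$ is a subsolution for every $\eta>0$. Suppose
that its supremum is positive. The function $b$ tends to infinity at $p=P$,
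and at $p=0$ except at the point covered by (i). So the supremum is
attained, on a compact set $M$. This set avoids $\nu=\ell$ by (ii). It
avoids $\nu=0$ by (iii), since $b(p,0)-b(p,\nu)\ge c\nu^{1/3}$ for small
$\nu$. A rectangle containing $M$ in its interior now violates the
subsolution inequality. Hence $w\le\eta b$ for every $\eta>0$.
\end{proof}

\begin{proof}[Proof of the theorem]
In all three parts, uniqueness follows by applying Lemma~\ref{max} to the
difference of two solutions. For existence, let $f$ be chordal. By
Proposition~\ref{sub}, $w=f^*-f_*\ge0$ is a subsolution. If it satisfies
(i)--(iii) with $\ell=2\pi$, then $f^*=f_*$. In that case $f$ converges and
its limit $u$ is continuous. Moreover $u(X)=\int u\,d\omega_X^T$ in every
rectangle, so $u$ is smooth and solves \eqref{PDE}. As $P$ and $R$ are
arbitrary, it remains to examine the boundary.

\medskip\noindent\emph{Part 1.}
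Take $f=\P(A)$. Lemma~\ref{bdry}(a) gives $f^*=0$ for $\nu\in\{0,2\pi\}$.
Lemma~\ref{bdry}(b) gives $f_*\to1$ at each point $(0,\nu)$ with
$0<\nu<2\pi$. This proves (i)--(iii) and the boundary conditions.

\medskip\noindent\emph{Part 2.}
Take $f=\P(D\ge n)$ and argue by induction on $n\ge1$. A blue crossing has
cost $0$, so Lemma~\ref{bdry}(b) gives $f^*\to0$ at each point $(0,\nu)$
with $\nu<2\pi$. This proves (i) and the initial condition.

Write $D(I)$ for the value of $D$ when the yellow arc is $I$; it increases
with $I$. If $U_k\to(p,2\pi)$, then with probability tending to $1$ a yellow
path attached to the yellow arc separates the blue arc from $\Delta$. Any
crossing from the blue arc can then be rerouted along this path at no extra
cost. So $D=1+D^\circ$, where $D^\circ$ is $D(\emptyset)$ computed after
reversing the colors of all hexagons. By induction,
$f^*(p,2\pi)=f_*(p,2\pi)=c_{n-1}(p)$, which gives (ii).

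For (iii), let $\nu<\pi$. Take a sequence attaining $f^*(p,0)$, and enlarge
its yellow arcs to length $\nu+o(1)$. This shows that
$f^*(p,\nu)\ge f^*(p,0)$. Next take a sequence attaining $f_*(p,0)$, and
choose $m=\lfloor\pi/\nu\rfloor$ disjoint arcs $I_j$ of length $\nu+o(1)$ in
each annulus. An optimal crossing for $D(\emptyset)$ starts in at most one
of these arcs, so $D(I_j)\ne D(\emptyset)$ for at most one $j$. Hence some
$j$ satisfies
\[
\P(D(I_j)\ge n)\le\P(D(\emptyset)\ge n)+1/m .
\]
Thus $f_*(p,\nu)\le f_*(p,0)+1/m$, and (iii) follows. So $u_n$ exists and is
a solution.

We now prove the Neumann condition. Since the limit depends only on
$(p,\nu)$, we may compute it in a fixed annulus whose outer boundary follows
a lattice direction near the short arc $I$. We claim that
\begin{equation}\label{neu}
\limsup_k\P\big(D(I)\ne D(\emptyset)\big)=O(\nu^2).
\end{equation}
Let $d(h)$ be the least number of color changes on a path from the hexagon
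$h$ to $\Delta$, plus one if $h$ is yellow. Let $V$ be the union of $\Delta$
and the hexagons with $d(h)\le D(\emptyset)$. It is connected, because $d$
does not increase along an optimal path. If $h\subset V$ and
$h'\not\subset V$ are neighbors in $U$, then $h$ is blue and $h'$ is yellow,
since in the other three cases $d(h')\le d(h)$. Now suppose that
$D(I)>D(\emptyset)$. Then $V$ touches $\partial\Omega$, and only along $I$.
Its outer boundary therefore leaves $I$, surrounds $\Delta$ and returns to
$I$, and away from $I$ and $\Delta$ it is an interface. Along its two ends
run three disjoint arms of alternating colors, from $I$ to a fixed distance.
In a half-plane, such arms between radii $r$ and $r'$ have probability
$O((r/r')^2)$; this is a standard consequence of the Russo--Seymour--Welsh
estimates \cite{No,We}. This proves \eqref{neu}, and so
$\partial_\nu u_n(p,0)=0$.

For \eqref{law}, take the yellow arc empty. By \eqref{count} and color
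symmetry,
\[
\P(D\ge n)-\P(D\ge n+1)=\P(B_n)+\P(B_{n+1})\qquad(n\ge0).
\]
The event $\{D\ge1\}$ is the existence of a yellow circuit, and $\{D\ge n\}$
requires at least $n/2$ disjoint ones. The BK inequality \cite{BK} thus gives
$\P(D\ge n)\le\P(D\ge1)^{n/2}$, while $c_1<1$ by Lemma~\ref{bdry}(b). We may
therefore sum the identities with alternating signs and pass to the limit,
which gives \eqref{law}.

\medskip\noindent\emph{Part 3.}
On $[0,2\pi]$, define
\[
G=\lim\E(-1)^D=1+2\sum_{n\ge1}(-1)^nu_n .
\]
We have $u_n\le c_{n-1}\le c_1^{(n-1)/2}$, and $\sup_{p\le P}c_1<1$ because
$c_1$ is continuous and $c_1(0+)=0$. So the series converges uniformly for
$p\le P$, and $G$ is a solution with $G(0,\nu)=1$ for $\nu<2\pi$. It
satisfies the Neumann condition by \eqref{neu}, and $G(p,0)=\lim\P(N)$ by
\eqref{law}. The relations $u_n(p,2\pi)=c_{n-1}(p)$ give
$G(p,2\pi)=-G(p,0)$. Hence $\frac12(G(p,\nu)+G(p,2\pi-\nu))$ solves the
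problem of part 1, and equals $F$. Setting $\nu=\pi$ gives
$G(p,\pi)=F(p,\pi)$.
\end{proof}

We return to the correction. At the end of \cite[Section 4]{Du} (arXiv
version), the problem of part 3 appears with $0$ in place of $F(p,\pi)$. The
value $0$ is obtained there by symmetry, from a sign that records the side
last visited by the diffusion. But a path started at $\pi$ visits neither
side with probability $F(p,\pi)>0$, and it then keeps its earlier sign.

In fact, a solution on $[0,\pi]$ that satisfies the Neumann condition at $0$
and vanishes at $\pi$ is identically zero. To see this, put
$r=(1+(\pi-\nu)/\sqrt p)^{-1}$ and $\beta=p^{-1/5}r^{-1/2}$. By \eqref{H2},
\[
\LL\beta\le-\frac\beta p\Big(\frac34r^2-\frac14r+\frac1{20}\Big)<0 .
\]
Also $\partial_\nu\beta(p,0)<0$, and $\beta\to\infty$ uniformly as $p\to0$.
The proof of Lemma~\ref{max} therefore applies to the solution and to its
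negative, with $b=\beta+P^2/(P-p)$ and with no assumption at $p=0$.

Finally, the value characterized in part 3 is the one predicted by Cardy
\cite{Ca02}. By \cite[Theorem 1.1]{SXZ}, which is not used above,
\[
G(p,0)=\sqrt3\,\frac{\eta(\tau)\,\eta(6\tau)^2}{\eta(3\tau)\,\eta(2\tau)^2},
\qquad\tau=\frac{ip}{2\pi},
\]
where $\eta$ is Dedekind's function.

\begin{thebibliography}{LSW04}

\bibitem[BS91]{BS} G. Barles, P. E. Souganidis, {\it Convergence of
approximation schemes for fully nonlinear second order equations},
Asymptotic Anal. 4, 271--283, 1991.

\bibitem[BF08]{BF} R. O. Bauer, R. M. Friedrich, {\it On chordal and
bilateral SLE in multiply connected domains}, Math. Z. 258, 2008;
arXiv:math/0503178.

\bibitem[BK85]{BK} J. van den Berg, H. Kesten, {\it Inequalities with
applications to percolation and reliability}, J. Appl. Probab. 22, 556--569,
1985.

\bibitem[CN07]{CN} F. Camia, C. M. Newman, {\it Critical percolation
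exploration path and $\SLE_6$: a proof of convergence}, Probab. Theory
Related Fields 139, 473--519, 2007.

\bibitem[Ca92]{Ca92} J. L. Cardy, {\it Critical percolation in finite
geometries}, J. Phys. A 25, L201--L206, 1992.

\bibitem[Ca02]{Ca02} J. L. Cardy, {\it Crossing formulae for critical
percolation in an annulus}, arXiv:math-ph/0208019, 2002.

\bibitem[Du04]{Du} J. Dub\'edat, {\it Critical percolation in annuli and
$\SLE_6$}, Comm. Math. Phys. 245, 627--637, 2004; arXiv:math/0306056.

\bibitem[Fr64]{Fr} A. Friedman, {\it Partial Differential Equations of
Parabolic Type}, Prentice-Hall, 1964.

\bibitem[KS21]{KS} M. Khristoforov, S. Smirnov, {\it Percolation and $O(1)$
loop model}, arXiv:2111.15612, 2021.

\bibitem[LLN09]{LLN} S. Lalley, G. Lawler, H. Narayanan, {\it A geometric
interpretation of half-plane capacity}, Electron. Commun. Probab. 14,
566--571, 2009.

\bibitem[La05]{La} G. Lawler, {\it Conformally Invariant Processes in the
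Plane}, American Mathematical Society, 2005.

\bibitem[LSW02]{LSW02} G. Lawler, O. Schramm, W. Werner, {\it One-arm
exponent for critical 2D percolation}, Electron. J. Probab. 7, no. 2, 2002.

\bibitem[LSW04]{LSW04} G. Lawler, O. Schramm, W. Werner, {\it Conformal
invariance of planar loop-erased random walks and uniform spanning trees},
Ann. Probab. 32, 939--995, 2004.

\bibitem[MW26]{MW} J. Miller, W. Werner, {\it On the direct SLE-martingale
approach to the integrability of Conformal Loop Ensembles},
arXiv:2610.31648, 2026.

\bibitem[No08]{No} P. Nolin, {\it Near-critical percolation in two
dimensions}, Electron. J. Probab. 13, 1562--1623, 2008.

\bibitem[Sc00]{Sc} O. Schramm, {\it Scaling limits of loop-erased random
walks and uniform spanning trees}, Israel J. Math. 118, 221--288, 2000.

\bibitem[Sm01]{Sm01} S. Smirnov, {\it Critical percolation in the plane:
conformal invariance, Cardy's formula, scaling limits}, C. R. Acad. Sci.
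Paris S\'er. I Math. 333, 239--244, 2001.

\bibitem[Sm06]{Sm06} S. Smirnov, {\it Towards conformal invariance of 2D
lattice models}, Proceedings of the ICM, Madrid, 2006; arXiv:0708.0032.

\bibitem[SXZ24]{SXZ} X. Sun, S. Xu, Z. Zhuang, {\it Annulus crossing
formulae for critical planar percolation}, arXiv:2410.04767, 2024.

\bibitem[We07]{We} W. Werner, {\it Lectures on two-dimensional critical
percolation}, arXiv:0710.0856, 2007.

\bibitem[Zh04]{Zh} D. Zhan, {\it Stochastic Loewner evolution in doubly
connected domains}, Probab. Theory Related Fields 129, 340--380, 2004.

\end{thebibliography}
\end{document}
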